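\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{How to grab your share of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alice and Bob dismantle a connected graph with an even number of vertices, each carrying a nonnegative weight. Starting with Alice, they take turns to remove a vertex and pocket its weight, and what remains must stay connected. Micek and Walczak suggested in 2011 that Alice can secure a constant share of every sufficiently simple graph. We show that this fails for outerplanar graphs of maximum degree three, and we determine the minor-closed classes for which it holds: they are exactly those that omit some chain of triangles with pendant edges.
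\end{abstract}

\maketitle

\section{Introduction}
The \emph{graph grabbing game} is played on a connected graph $G$ with a weight $w(v)\ge0$ at each vertex. Alice and Bob move alternately, Alice first, until nothing is left. A move consists of deleting a vertex and collecting its weight, subject to the rule that the remaining graph is connected. Call a graph \emph{even} or \emph{odd} according to its number of vertices. Alice may get nothing from an odd graph, as on a three-vertex path with all its weight in the middle, so we take $G$ to be even. Her \emph{share} of $G$ is the largest $c$ such that, for every weighting, she can guarantee at least $c$ times the total weight $w(G)$.

The \emph{net chain} $N_k$ is obtained from a path $x_0x_1\cdots x_{2k+1}$ by adding, for each $1\le i\le k$, a vertex $y_i$ joined to $x_{2i-1}$ and $x_{2i}$, and a leaf joined to $y_i$; see Figure~\ref{fig:net}. In a minor-closed class, these graphs turn out to be Alice's only obstacle.

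\begin{theorem}\label{thm:classes}
Let $\cG$ be a class of graphs closed under minors, or merely under topological minors. Alice's share is bounded away from zero on the even connected graphs in $\cG$ if and only if $\cG$ omits some net chain. More precisely, for each $k\ge1$, her share of $N_k$ is at most $1/(k+2)$, and her share of every even connected graph containing no subdivision of $N_k$ is at least $2^{-15k^4}$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=2pt}]
\foreach \i in {0,2,3,4,5,7} {\node (x\i) at (\i,0) {};}
\foreach \i in {1,6} {\node[fill] (x\i) at (\i,0) {};}
\foreach \i/\a/\b in {1/1/2,2/3/4,3/5/6} {
  \node[fill] (y\i) at (2*\i-0.5,0.8) {};
  \node (z\i) at (2*\i-0.5,1.6) {};
  \draw (x\a)--(y\i)--(x\b) (y\i)--(z\i);}
\draw (x0)--(x1)--(x2)--(x3)--(x4)--(x5)--(x6)--(x7);
\end{tikzpicture}
\caption{The net chain $N_3$. Bob can take all but one of the black vertices.}
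\label{fig:net}
\end{figure}

The game grew out of a puzzle in Winkler's book~\cite{Winkler}, whose solution shows that Alice gets half of any even path. Micek and Walczak~\cite{MW11} proved that she gets a quarter of any even tree, and suspected a general parity phenomenon: she should get a constant share of all even graphs that are simple enough. For the companion game, in which the \emph{removed} vertices must form a connected set and the parities are reversed, they proposed that excluding any fixed minor is enough~\cite{MW12}. G\k{a}gol, Micek and Walczak~\cite{GMW} proved this, even for topological minors, and remarked that for graph grabbing no such result was known for any natural class beyond trees.

For trees, Seacrest and Seacrest~\cite{SS} raised the quarter to a half. Their theorem has since been extended to complete bipartite graphs~\cite{EEM} and blow-ups of trees~\cite{BK}, in both cases with trees attached. They also made a conjecture about bipartite graphs (see~\cite{Hollom}), which we do not address. In the other direction, the earlier even graphs with vanishing share that we know of are built from large cliques~\cite{MW11} or from expanders~\cite{CKMSV}, so they have unbounded degree and contain large clique minors. Net chains, by contrast, are outerplanar and have maximum degree three. The analogue of the theorem of~\cite{GMW} is therefore false, and Theorem~\ref{thm:classes} says exactly how much of it survives.

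The examples are easy once seen, and the work lies in finding strategies for Alice. There are two difficulties.

The first is that Alice's advantage arrives late. She may have to expose one valuable vertex after another before Bob runs out of safe moves, and on a net chain he never does. We therefore cannot hope to keep her ahead turn by turn.

The second concerns roots. The proof for trees in~\cite{SS} studies the variant in which a chosen root must be taken last. In the real game Bob can take the root early. In a tree, the root is then a leaf, and its neighbour can replace it. In a general graph there may be no replacement, and Bob may walk away with the root just before Alice's sacrifices are due to be repaid.

Our approach is in the spirit of Narayanan's solution~\cite{Narayanan} of Eccles's football problem. Rather than describe optimal play, he compares the players across two games in which their roles are exchanged, and shows that parity decides which player can do whatever the other can. His induction alternates between odd and even boards, and it closes only after being strengthened to a statement about one distinguished element. Our induction has a similar shape, with a root as the distinguished element. We show that Alice can have \emph{either} role in the rooted game, provided that we stop the clock at a suitable moment and count the weight still on the board in her favour.

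A \emph{tree of bridges} in $G$ is a nonempty vertex set $T$ such that $G[T]$ is connected and each of its edges is a bridge of $G$. Any single vertex is an example. We say that $T$ is \emph{cleared} at the first moment when Alice is to move and no vertex of $T$ remains; this may be the end of the game. Our main result is that clearing a tree of bridges costs Alice at most half of the weight.

\begin{theorem}\label{thm:clear}
Let $T$ be a tree of bridges in an even connected weighted graph $G$. Alice can ensure that Bob has collected at most $w(G)/2$ by the time $T$ is cleared.
\end{theorem}

This result is made to be iterated, and the number of iterations needed is a known parameter. The \emph{bridge-depth} $\bd(G)$, introduced by Bougeret, Jansen and Sau~\cite{BJS} in the study of kernelisation, may be defined as follows. The empty graph has bridge-depth zero, a disconnected graph has the largest bridge-depth among its components, and a nonempty connected graph has $\bd(G)=1+\min_T\bd(G-T)$, where $T$ ranges over its trees of bridges.

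\begin{theorem}\label{thm:depth}
For each $d\ge1$, the least share that Alice has of an even connected graph of bridge-depth at most $d$ is exactly $2^{-d}$.
\end{theorem}

The case $d=1$ is the theorem of Seacrest and Seacrest. As another example, if deleting some $t$ vertices from $G$ leaves a forest, then Alice's share is at least $2^{-t-1}$.

Section~\ref{s:roots} sets up the rooted games and formulates a strengthening of Theorem~\ref{thm:clear} suited to induction, which we prove in Section~\ref{s:proof}. We deduce Theorems~\ref{thm:depth} and~\ref{thm:classes} in Section~\ref{s:nets}, and raise some questions in Section~\ref{s:open}.

\section{Rooted games}\label{s:roots}
Fix an even connected weighted graph $G$ and a tree of bridges $T$ in $G$. A \emph{position} is a connected induced subgraph of $G$, where the empty graph counts as connected. Alice moves at even positions and Bob at odd ones. A vertex $v$ of a position $H$ is \emph{available} if $H-v$ is connected.

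We shall use two simple facts. The first is that
\begin{equation}\label{eq:expose}
\parbox{0.82\textwidth}{if $v$ is available in $H$, and $x$ is available in $H-v$ but not in $H$, then $x$ is the only neighbour of $v$ in $H$.}
\end{equation}
Indeed, $H-x$ is disconnected while $H-x-v$ is connected, so $v$ is isolated in $H-x$. The second is that
\begin{equation}\label{eq:inherit}
\parbox{0.82\textwidth}{if a position $H$ meets $T$, then $T\cap V(H)$ is a tree of bridges in $H$.}
\end{equation}
This holds because the only path in $G$ between two vertices of $T$ is the one inside $T$.

\subsection*{Roots}
Let $r$ be a vertex of a position $H$. The \emph{$r$-game} on $H$ has the additional rule that $r$ must be taken last. There is always a legal move, since a connected graph with at least two vertices has at least two available ones. Call the player who takes $r$ the \emph{finisher} and the other the \emph{rival}, and let $f(H,r)$ and $g(H,r)$ be the weights that they respectively collect under optimal play. Then
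\begin{equation}\label{eq:sum}
f(H,r)+g(H,r)=w(H)\qquad\text{and}\qquad f(H,r)\ge w(r).
\end{equation}

Let $v$ range over the available vertices of $H$ other than $r$. If $H$ is even, then the rival is to move, so
\begin{equation}\label{eq:even}
f(H,r)=\min_v f(H-v,r),\qquad g(H,r)=\max_v\bigl(w(v)+g(H-v,r)\bigr).
\end{equation}
If $H$ is odd and has at least three vertices, then the finisher is to move, so
\begin{equation}\label{eq:odd}
f(H,r)=\max_v\bigl(w(v)+f(H-v,r)\bigr),\qquad g(H,r)=\min_v g(H-v,r).
\end{equation}

If $r$ has exactly one neighbour $s$ in $H$, then the $r$-game on $H$ is the $s$-game on $H-r$ followed by the removal of $r$. The two roles are exchanged between these games, so, as in~\cite{SS},
\begin{equation}\label{eq:leaf}
f(H,r)=w(r)+g(H-r,s)\qquad\text{and}\qquad g(H,r)=f(H-r,s).
\end{equation}

\subsection*{Splitting}
We say that $H$ \emph{splits at $r$} into positions $H_1$ and $H_2$ if $r$ is their only common vertex and every vertex and edge of $H$ lies in one of them. A vertex of $H_i-r$ is then available in $H$ if and only if it is available in $H_i$. If $H_1$ is odd, we have
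\begin{equation}\label{eq:split}
g(H,r)\ge g(H_1,r)+g(H_2,r).
\end{equation}
This is the usual argument for sums of games, which goes back to Milnor~\cite{Milnor}. The rival answers each move in $H_1$ with an optimal move in $H_1$, and otherwise moves optimally in $H_2$. Both parts are odd whenever the finisher is to move. The part in which the rival is told to move is always even, so it has an available vertex other than $r$. The rival thus plays a genuine $r$-game, as the rival, in each part.

\subsection*{Clearing}
For a position $H$, let $\beta(H)$ be the least weight to which Alice can restrict Bob from $H$ up to the first even position disjoint from $T$. With $v$ now ranging over all the available vertices of $H$,
\begin{equation}\label{eq:beta}
\beta(H)=
\begin{cases}
0 & \text{if $H$ is even and disjoint from $T$,}\\
\min_v\beta(H-v) & \text{if $H$ is even and meets $T$,}\\
\max_v\bigl(w(v)+\beta(H-v)\bigr) & \text{if $H$ is odd.}
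\end{cases}
\end{equation}

By~\eqref{eq:sum}, Theorem~\ref{thm:clear} will follow if, for some $r\in T$, we can bound $\beta(G)$ by both $f(G,r)$ and $g(G,r)$. Let us see why these two bounds do not yet make an induction.

For the first bound, Alice should play as the rival. This is her natural role, since she and the rival both move at even positions. For the second, she should play as the finisher, and so she must lose a move. If $r$ is available, she can do this by taking $r$ at once. If $r$ is a cut vertex, she has to take something else, and she leaves an odd position $H$ containing $r$. There the inequality $\beta(H)\le g(H,r)$ can be false, as it is when $H$ is a single vertex of positive weight.

The remedy is to score such an odd position as two even positions that share their root. As long as both contain another vertex, Bob cannot take the root, and Alice can be the finisher in both.

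\begin{theorem}\label{thm:roles}
For every position $H$ and every $r\in T\cap V(H)$, the following hold.
\begin{enumerate}[(i)]
\item\label{it:natural} We have $\beta(H)\le f(H,r)$.
\item\label{it:reversed} If $H$ is even, then $\beta(H)\le g(H,r)$.
\item\label{it:glued} If $H$ splits at $r$ into two even positions $H_1$ and $H_2$, so that $H$ is odd, then
\[
\beta(H)\le g(H_1,r)+g(H_2,r).
\]
\end{enumerate}
\end{theorem}

When $G$ is a tree and $T=V(G)$, the first two parts are essentially the inequalities of Seacrest and Seacrest~\cite{SS}. The third part is what allows the root to be any vertex of any graph.

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm:roles}]
We prove the three parts together by induction on the number of vertices of $H$. Assume that they hold for all smaller positions and all their roots in $T$.

\medskip
\noindent\textbf{Moving the root.}
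The following claim is the only place in this proof where bridges are used.

\begin{claim}\label{cl:move}
If $r$ is available in $H$ and $H-r$ meets $T$, then $r$ has exactly one neighbour in $H$, and this neighbour lies in $T$.
\end{claim}

\begin{proof}
By~\eqref{eq:inherit}, $r$ has a neighbour $s\in T\cap V(H)$, and $rs$ is a bridge of $H$. As $H-r$ is connected, a second neighbour of $r$ would put $rs$ on a cycle.
\end{proof}

\noindent\textbf{Odd positions from even positions.}
Let $H$ be odd. We have to prove~\ref{it:natural} and~\ref{it:glued}.

For~\ref{it:natural}, we must show that $w(v)+\beta(H-v)\le f(H,r)$ for each available vertex $v$. If $v\ne r$, then induction and~\eqref{eq:odd} give
\[
w(v)+\beta(H-v)\le w(v)+f(H-v,r)\le f(H,r).
\]
Now let $v=r$. If $H-r$ is disjoint from $T$, then $\beta(H-r)=0$, and we are done by~\eqref{eq:sum}. Otherwise, Claim~\ref{cl:move} shows that $r$ has a unique neighbour $s$, and that $s\in T$. Part~\ref{it:reversed} for the even position $H-r$, together with~\eqref{eq:leaf}, gives
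\[
w(r)+\beta(H-r)\le w(r)+g(H-r,s)=f(H,r).
\]

For~\ref{it:glued}, note that $H_1$ and $H_2$ each have at least two vertices, so $r$ is not available in $H$. Let $v$ be available in $H$, and suppose by symmetry that $v$ lies in $H_1$. By~\eqref{eq:even}, we have $w(v)+g(H_1-v,r)\le g(H_1,r)$, so it suffices to show that
\begin{equation}\label{eq:goal}
\beta(H-v)\le g(H_1-v,r)+g(H_2,r).
\end{equation}
If $H_1-v$ consists of $r$ alone, then $H-v=H_2$, and~\eqref{eq:goal} follows from part~\ref{it:reversed} for $H_2$. Otherwise, $H_1-v$ is odd with at least three vertices, and~\eqref{eq:odd} provides a vertex $u\ne r$, available in $H_1-v$, with $g(H_1-v-u,r)=g(H_1-v,r)$. Alice may take $u$ from $H-v$, and the resulting position splits at $r$ into the even positions $H_1-v-u$ and $H_2$. Part~\ref{it:glued} for this position gives
\[
\beta(H-v)\le\beta(H-v-u)\le g(H_1-v-u,r)+g(H_2,r),
\]
which is~\eqref{eq:goal}.

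\medskip
\noindent\textbf{Even positions from odd positions.}
Let $H$ be even. We have to prove~\ref{it:natural} and~\ref{it:reversed}.

For~\ref{it:natural}, use~\eqref{eq:even} to choose an available $v\ne r$ with $f(H-v,r)=f(H,r)$. By induction,
\[
\beta(H)\le\beta(H-v)\le f(H-v,r)=f(H,r).
\]

For~\ref{it:reversed}, suppose first that $r$ is available. Alice takes it, so we need to show that $\beta(H-r)\le g(H,r)$. If $H-r$ meets $T$, then $r$ has a unique neighbour $s\in T$ by Claim~\ref{cl:move}, and part~\ref{it:natural} for $H-r$ and~\eqref{eq:leaf} give
\[
\beta(H-r)\le f(H-r,s)=g(H,r).
\]
If $H-r$ is disjoint from $T$, then Bob has just one more move, so $\beta(H-r)=w(v)$ for some $v$ available in $H-r$. If this $v$ is available in $H$, then $w(v)\le g(H,r)$ by~\eqref{eq:even}. If it is not, then it is the only neighbour of $r$ by~\eqref{eq:expose}, and $w(v)\le f(H-r,v)=g(H,r)$ by~\eqref{eq:sum} and~\eqref{eq:leaf}.

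Suppose finally that $r$ is not available. Then $H-r$ is an odd graph with at least two components, so it has either an even component or at least three odd components. Let $H_1$ be induced by $r$ and one even component in the former case, and by $r$ and two odd components in the latter. Let $H_2$ be induced by $r$ and the other components. Then $H$ splits at $r$ into $H_1$ and $H_2$, where $H_1$ is odd with at least three vertices and $H_2$ is even.

By~\eqref{eq:odd}, some $v\ne r$ available in $H_1$ satisfies $g(H_1-v,r)=g(H_1,r)$. Alice takes $v$, leaving a position that splits at $r$ into the even positions $H_1-v$ and $H_2$. Part~\ref{it:glued} for $H-v$, followed by~\eqref{eq:split}, gives
\[
\beta(H)\le\beta(H-v)\le g(H_1,r)+g(H_2,r)\le g(H,r).
\]
This completes the induction.
\end{proof}

For any $r\in T$, parts~\ref{it:natural} and~\ref{it:reversed} now give $2\beta(G)\le f(G,r)+g(G,r)=w(G)$, which is Theorem~\ref{thm:clear}.

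\section{From bridges to nets}\label{s:nets}

\subsection*{Truncated trees}
All our examples come from one construction. The \emph{truncation} $F^\circ$ of a tree $F$ has a vertex $(v,e)$ for each edge $e$ of $F$ and each end $v$ of $e$, and two of these are adjacent if they agree in one coordinate. The graph $F^\circ$ is even and connected. Each vertex of $F$ gives rise to a clique, and each edge $e=uv$ to a bridge from $(u,e)$ to $(v,e)$.

\begin{claim}\label{cl:bob}
If a tree $F$ has at least two edges and has $\ell$ leaves, then Alice's share of $F^\circ$ is at most $1/\ell$.
\end{claim}

\begin{proof}
For each leaf $v$ of $F$, with incident edge $e=uv$, give weight one to $(u,e)$. Give every other vertex weight zero, so that the total is $\ell$.

Bob ensures that Alice always faces the truncation of a subtree $F'$ of $F$. In such a position, $(v,e)$ is available only if $v$ is a leaf of $F'$. When Alice takes $(v,e)$, where $e=uv$, Bob takes $(u,e)$, which is legal because it leaves $(F'-v)^\circ$. If the vertex that Alice takes has weight one, then both ends of $e$ are leaves of $F'$, so $e$ is the last edge. Hence she collects at most one unit.
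\end{proof}

\subsection*{Bridge-depth}
If $H$ is an induced subgraph of $G$ and $S\subset V(G)$, then
\begin{equation}\label{eq:bd}
\bd(H)\le\bd(G)\qquad\text{and}\qquad\bd(G)\le|S|+\bd(G-S).
\end{equation}
For the first inequality, we use induction on the order of $G$, and we may assume that both graphs are nonempty and connected. Choose a tree of bridges $T$ with $\bd(G-T)=\bd(G)-1$. Then $\bd(H-T)\le\bd(G)-1$ by induction, and $\bd(H)\le1+\bd(H-T)$ by~\eqref{eq:inherit}. The second inequality holds because a single vertex is a tree of bridges.

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
We prove the lower bound by induction on $d$; for $d=0$ the graph is empty and there is nothing to collect. Given $G$ with $1\le\bd(G)\le d$, choose a tree of bridges $T$ with $\bd(G-T)\le d-1$. By Theorem~\ref{thm:clear}, Alice can reach an even position $H$ disjoint from $T$ having collected a weight $a$ with $a+w(H)\ge w(G)/2$. By~\eqref{eq:bd}, we have $\bd(H)\le d-1$, so she can finish with at least
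\[
a+2^{1-d}w(H)\ge2^{1-d}\bigl(a+w(H)\bigr)\ge2^{-d}w(G).
\]

For the upper bound, let $B_d$ be the complete binary tree with $2^d$ leaves. The two edges at its root give four vertices of $B_d^\circ$ that form a tree of bridges. Deleting them leaves two copies of $B_{d-1}^\circ$, and $B_0^\circ$ is empty. Hence $\bd(B_d^\circ)\le d$, while Alice's share of $B_d^\circ$ is at most $2^{-d}$ by Claim~\ref{cl:bob}.
\end{proof}

\subsection*{Chains of cycles}
A \emph{$k$-chain} consists of vertex-disjoint cycles $C_1,\dots,C_k$ and vertex-disjoint paths $P_1,\dots,P_{k-1}$, where $P_i$ joins $C_i$ to $C_{i+1}$ and has no interior vertex on any of the cycles. The chain \emph{hangs from} a vertex $r$ if there is also a path $P_0$ from $r$ to $C_1$, possibly a single vertex, that avoids the other paths and meets the cycles only in its last vertex.

The next claim is a version of a theorem of Bougeret, Jansen and Sau~\cite{BJS}, who bound bridge-depth in terms of the longest necklace minor. We give a direct proof of the form we need. It uses Gallai's theorem~\cite{Gallai}: given a vertex set $A$ in a graph and an integer $m\ge1$, either there are $m$ vertex-disjoint paths with distinct ends in $A$ and no interior vertex in $A$, or some set of at most $2m-2$ vertices meets every such path.

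\begin{claim}\label{cl:chain}
A connected graph $H$ containing no $k$-chain has $\bd(H)\le k(8k^3+2)$.
\end{claim}

\begin{proof}
If $k=1$, then $H$ has no cycles, so assume that $k\ge2$. An \emph{ear} of a path $P$ is a path with distinct ends on $P$ that has no interior vertex on $P$ and no edge in common with $P$.

We first show that no path $P$ in $H$ has $4k^3$ vertex-disjoint ears. Suppose otherwise, and consider the subpaths of $P$ between the ends of these ears. If $k$ of the subpaths are vertex-disjoint, then they form $k$ disjoint cycles with their ears, and $P$ links these cycles into a $k$-chain. If not, then some $k-1$ vertices meet all the subpaths, so one vertex $p$ lies on more than $4k^2$ of them. At most one of our ears ends at $p$, so at least $4k^2$ of them have an end on each side of $p$.

By the Erd\H{o}s--Szekeres theorem~\cite{ES}, we can find $2k$ such ears $E_1,\dots,E_{2k}$ whose ends appear in monotone order on each side of $p$. For each $i$, the ears $E_{2i-1}$ and $E_{2i}$ form a cycle with one subpath of $P$ on each side. These $k$ cycles are disjoint, and one side of $P$ links them into a $k$-chain, again a contradiction.

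Put $D=8k^3+2$. We now show by induction on $j\ge1$ that if $Q$ is a connected induced subgraph of $H$ in which no $j$-chain hangs from some vertex $r$ of $Q$, then $\bd(Q)\le jD$. The case $j=k$ is the claim. If $j=1$, then $Q$ is a tree, so let $j\ge2$.

Let $T$ be the maximal tree of bridges in $Q$ containing $r$. It suffices to show that $\bd(R)\le jD-1$ for each component $R$ of $Q-T$. Since the edges inside $T$ are bridges, $R$ has exactly one neighbour $t$ in $T$. Since $T$ is maximal, $t$ has at least two neighbours in $R$. Let $P$ be a path in $R$ between two of them, and let $C$ be the cycle that $P$ forms with $t$.

Each component $R'$ of $R-V(P)$ has a vertex $r'$ with a neighbour on $P$. A $(j-1)$-chain hanging from $r'$ in $R'$ would extend to a $j$-chain hanging from $r$ in $Q$, with $C$ as its first cycle and with $P_0$ inside $T$. By induction, therefore,
\begin{equation}\label{eq:offpath}
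\bd\bigl(R-V(P)\bigr)\le(j-1)D.
\end{equation}

Apply Gallai's theorem to $R$ with the edges of $P$ removed, taking $A=V(P)$ and $m=4k^3$. We obtain a set $S$ of at most $8k^3$ vertices meeting every ear of $P$ in $R$. Let $K$ be a component of $R-S$. As $K$ contains no ear, every path in $K$ between two vertices of $P$ is a subpath of $P$. Hence $V(P)\cap V(K)$ is either empty or a tree of bridges in $K$, and so $\bd(K)\le1+(j-1)D$ by~\eqref{eq:bd} and~\eqref{eq:offpath}. Using~\eqref{eq:bd} once more, we get $\bd(R)\le8k^3+1+(j-1)D=jD-1$.
\end{proof}

\subsection*{Removing idle cycles}
A graph can contain long chains without containing a subdivision of a long net chain, since the pendant edges may be missing. Alice disposes of such chains with a greedy opening. The idea of competing for one colour class only is taken from Micek and Walczak~\cite{MW11}. Call a position \emph{tight} if none of its available vertices lies on a cycle.

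\begin{claim}\label{cl:greedy}
Let $G$ be an even connected graph whose weight is supported on an independent set $X$. Alice can reach an even tight position before Bob has collected more than $w(G)/2$.
\end{claim}

\begin{proof}
As long as the position is not tight, Alice takes a heaviest available vertex of $X$ if there is one, and otherwise takes an available vertex on a cycle. By~\eqref{eq:expose}, her move makes no new vertex of $X$ available: in the first case her vertex has no neighbour in $X$, and in the second it has at least two neighbours. Each of Bob's replies is therefore worth no more than her preceding move. The empty position is tight, so this phase ends, and when it does Bob has collected no more than Alice.
\end{proof}

\begin{claim}\label{cl:legs}
A tight position $H$ that contains a $k$-chain contains a subdivision of $N_k$.
\end{claim}

\begin{proof}
Let $F$ be the union of the cycles and paths of the chain. On each cycle, mark three distinct vertices, including the ends of the paths $P_i$ that meet it. Let $Z$ be the set of marked vertices that are not ends of these paths.

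Each $z\in Z$ lies on a cycle, so $H-z$ is disconnected. On the other hand, $F-z$ is connected. We may therefore choose a neighbour $z'$ of $z$ in a component of $H-z$ that is disjoint from $F$. The only neighbour of $z'$ in $F$ is $z$, so the vertices $z'$ are distinct. Adding the edges $zz'$ to $F$ gives a subdivision of $N_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
The net chain $N_k$ is the truncation of a caterpillar with $k$ vertices of degree three and $k+2$ leaves. By Claim~\ref{cl:bob}, Alice's share of it is at most $1/(k+2)$.

Now let $G$ be an even connected weighted graph with no subdivision of $N_k$. As $N_k$ has maximum degree three, it is not a minor of $G$, and as it has $4k+2$ vertices, $G$ has no $K_{4k+2}$ minor. By a theorem of Wagner~\cite{Wagner}, every graph with no $K_h$ minor is $2^{h-2}$-colourable. Hence $G$ has an independent set $X$ with $w(X)\ge2^{-4k}w(G)$. Alice plays with the weighting $w'$ that agrees with $w$ on $X$ and vanishes elsewhere.

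By Claim~\ref{cl:greedy}, she reaches an even tight position $H$ having collected a weight $a$ with $a+w'(H)\ge w(X)/2$. By Claim~\ref{cl:legs}, $H$ contains no $k$-chain, so $\bd(H)\le d$ for $d=8k^4+2k$ by Claim~\ref{cl:chain}. Theorem~\ref{thm:depth} now lets her finish with at least
\[
a+2^{-d}w'(H)\ge2^{-d-1}w(X)\ge2^{-8k^4-6k-1}w(G)\ge2^{-15k^4}w(G).
\]

The dichotomy follows. If $\cG$ contains every net chain, then Alice's share is not bounded away from zero on $\cG$. If $\cG$ omits $N_k$, then no member of $\cG$ contains a subdivision of $N_k$, and the bound just proved applies.
\end{proof}

\section{Conclusion}\label{s:open}
Theorem~\ref{thm:depth} is exact, but the constant in Theorem~\ref{thm:classes} is probably far from the truth. Let $c_k$ be the infimum of Alice's share over the even connected graphs with no subdivision of $N_k$. The cycles of a chain in $B_d^\circ$ correspond to vertices of degree three along a path in $B_d$, and a path contains at most $2d-2$ of these. Taking $d=\lceil k/2\rceil$, we see that
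\[
2^{-15k^4}\le c_k\le2^{-\lceil k/2\rceil}.
\]
Is it true that $c_k=2^{-\Theta(k)}$?

It is also natural to ask about classes that are closed only under induced subgraphs, since these are the only subgraphs that arise in play. The answer must take a different form. Large complete bipartite graphs contain subdivisions of long net chains, and yet Alice gets half of every even graph obtained by attaching trees to them~\cite{EEM}. On which hereditary classes of graphs does she secure a constant share?

\begin{thebibliography}{99}

\bibitem{BK} S.~Boriboon and T.~Kittipassorn, \emph{The graph grabbing game on blow-ups of trees and cycles}, arXiv:2007.11805.

\bibitem{BJS} M.~Bougeret, B.~M.~P. Jansen and I.~Sau, \emph{Bridge-depth characterizes which minor-closed structural parameterizations of vertex cover admit a polynomial kernel}, SIAM J. Discrete Math. \textbf{36} (2022), 2737--2773.

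\bibitem{CKMSV} J.~Cibulka, J.~Kyn\v{c}l, V.~M\'esz\'aros, R.~Stola\v{r} and P.~Valtr, \emph{Graph sharing games: complexity and connectivity}, Theoret. Comput. Sci. \textbf{494} (2013), 49--62.

\bibitem{EEM} Y.~Egawa, H.~Enomoto and N.~Matsumoto, \emph{The graph grabbing game on $K_{m,n}$-trees}, Discrete Math. \textbf{341} (2018), 1555--1560.

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. \textbf{2} (1935), 463--470.

\bibitem{GMW} A.~G\k{a}gol, P.~Micek and B.~Walczak, \emph{Graph sharing game and the structure of weighted graphs with a forbidden subdivision}, J. Graph Theory \textbf{85} (2017), 22--50.

\bibitem{Gallai} T.~Gallai, \emph{Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen}, Acta Math. Acad. Sci. Hungar. \textbf{12} (1961), 131--173.

\bibitem{Hollom} L.~Hollom, \emph{On conjectures concerning the graph grabbing game}, arXiv:2311.02109.

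\bibitem{MW11} P.~Micek and B.~Walczak, \emph{A graph-grabbing game}, Combin. Probab. Comput. \textbf{20} (2011), 623--629.

\bibitem{MW12} P.~Micek and B.~Walczak, \emph{Parity in graph sharing games}, Discrete Math. \textbf{312} (2012), 1788--1795.

\bibitem{Milnor} J.~Milnor, \emph{Sums of positional games}, Contributions to the Theory of Games II, Princeton University Press, 1953, 291--301.

\bibitem{Narayanan} B.~Narayanan, \emph{How to pick your football team}, arXiv:2605.04034.

\bibitem{SS} D.~E. Seacrest and T.~Seacrest, \emph{Grabbing the gold}, Discrete Math. \textbf{312} (2012), 1804--1806.

\bibitem{Wagner} K.~Wagner, \emph{Beweis einer Abschw\"achung der Hadwiger-Vermutung}, Math. Ann. \textbf{153} (1964), 139--141.

\bibitem{Winkler} P.~Winkler, \emph{Mathematical puzzles: a connoisseur's collection}, A K Peters, 2004.

\end{thebibliography}

\end{document}
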